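\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\LCL}{LCL}
\DeclareMathOperator{\LIN}{LIN}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{\underline{Step #1}: #2.}}

\title{A short proof of the scaling limit for the longest increasing\\ subsequence of Brownian separable permutons}
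\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma_n$ be the permutation formed by $n$ points sampled from the Brownian separable permuton of parameter $p\in(0,1)$. Adhikari, Borga, Budzinski, Da Silva and S\'enizergues proved that the length of its longest increasing subsequence satisfies
\[
\frac{\LIS(\sigma_n)}{n^{\alpha}}\xrightarrow[n\to\infty]{\mathrm{a.s.}}X,
\]
where $\alpha\in(1/2,1)$ is explicit and $X$ is a positive, finite and non-deterministic function of the permuton. We give a short and elementary proof of this theorem in full, and of its counterpart for the Brownian cographon. The proof rests on two computations at the root of a critical binary tree. One is a second-moment inequality, which shows that suitably normalized lengths are Cauchy in an $L^2$ space. The other is an integral equation, which shows that the limit is not zero and determines $\alpha$.
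\end{abstract}

\tableofcontents

\section{Introduction}

The Brownian separable permuton arises as the limit of uniform separable permutations and of many other permutation classes \cite{BBFGP18,BBFGMP20,Maa20}. The Brownian cographon plays the same role for uniform cographs \cite{BBFGMP22,Stu21}. This paper is about two questions on samples of size $n$ from these objects:
\begin{itemize}
\item How long can an increasing subsequence of the sampled permutation be?
\item How large can a clique of the sampled graph be?
\end{itemize}
Both were answered by Adhikari, Borga, Budzinski, Da Silva and S\'enizergues \cite{ABBDS25}: each quantity is almost surely equivalent to $Xn^\alpha$, with $\alpha$ explicit and $X$ random. Our contribution is a new proof, which takes a few pages. We first state the two theorems and then compare the proofs.

\subsection{The scaling limit for increasing subsequences}

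A \textbf{permuton} is a probability measure on $[0,1]^2$ whose two marginals are uniform. Let $\bm\mu_p$ be the \textbf{Brownian separable permuton} of parameter $p\in(0,1)$. It is a random permuton, and all that we need to know about it is stated in Fact~\ref{fact:tree}. Given $\bm\mu_p$, let $Z_1,Z_2,\dots$ be independent points with law $\bm\mu_p$. Listing $Z_1,\dots,Z_n$ from left to right and recording the ranks of their heights yields a permutation $\sigma_n$. We write $\LIS(\sigma_n)$ for the maximal length of an increasing subsequence of $\sigma_n$.

\begin{thm}[Scaling limit for permutations, {\cite[Theorem 1.1]{ABBDS25}}]\label{thm:perm}
Let $p\in(0,1)$. The equation
\begin{equation}\label{eq:alpha}
\frac{1}{4^{\frac1{2\alpha}}\sqrt\pi}\,
\frac{\Gamma\big(\frac12-\frac1{2\alpha}\big)}{\Gamma\big(1-\frac1{2\alpha}\big)}=\frac{p}{p-1}
\end{equation}
has exactly one solution $\alpha=\alpha(p)$ in $(1/2,1)$, and $n^{-\alpha}\LIS(\sigma_n)$ converges almost surely. The limit $X=X(p)$ lies in $(0,\infty)$ almost surely, is not deterministic, and is almost surely equal to a measurable function of $\bm\mu_p$.
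\end{thm}

Before \cite{ABBDS25}, Bassino, Bouvel, Drmota, F\'eray, Gerin, Maazoun and Pierrot \cite{BBDFGMP22} had shown that the growth is sublinear. Borga, Da Silva and Gwynne \cite{BDG24} had then obtained polynomial upper and lower bounds, both with exponents in $(1/2,1)$. The survey \cite{BFW26} describes the wider context.

\subsection{The scaling limit for cliques and independent sets}

The \textbf{Brownian cographon} $\bm W_p$ is a random graphon, represented by a symmetric function $[0,1]^2\to\{0,1\}$. Let $U_1,U_2,\dots$ be i.i.d.\ uniform variables in $[0,1]$, independent of $\bm W_p$. Let $G_n$ be the graph on $\{1,\dots,n\}$ in which $i\neq j$ are adjacent when $\bm W_p(U_i,U_j)=1$. We write $\LCL(G_n)$ and $\LIN(G_n)$ for the maximal sizes of a clique and of an independent set.

\begin{thm}[Scaling limit for graphs, {\cite[Theorem 1.3]{ABBDS25}}]\label{thm:graph}
Let $p\in(0,1)$. The sequences $n^{-\alpha(p)}\LCL(G_n)$ and $n^{-\alpha(1-p)}\LIN(G_n)$ converge almost surely. Their limits are measurable functions of $\bm W_p$, distributed as $X(p)$ and $X(1-p)$ respectively.
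\end{thm}

\subsection{Comparison with earlier work and additional comments}

\paragraph{The original proof.}
The only earlier proof that we know of is the one in \cite{ABBDS25}. It obtains the existence of the exponent from supermultiplicativity and the bounds of \cite{BDG24}. A multiscale coupling of Markov chains then gives a local limit, and from it a law of large numbers for the number of points common to all longest increasing subsequences. This leads to regular variation estimates and to the value of $\alpha$. Finally, a quantitative version of the law of large numbers and a backward martingale argument give the convergence. Our proof uses none of these steps, and no result of \cite{ABBDS25} or \cite{BDG24}.

\paragraph{Borrowed ideas.}
From \cite{ABBDS25} we take the idea of passing to a critical Bienaym\'e--Galton--Watson tree and reading $\alpha$ from the decomposition at its root. In particular, Lemma~\ref{lem:equation} is an integrated form of the recursion in \cite[Lemma 2.4]{ABBDS25}. The short arguments of Section~\ref{sec:limit} follow \cite[Sections 9.3 and 9.4]{ABBDS25}.

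Lemma~\ref{lem:key} combines two devices from the contraction method. Matching the means removes the cross term of a sum, as in R\"osler's analysis of Quicksort \cite{Ros91}. A difference of maxima is controlled by the differences of their arguments, as in the survey of Aldous and Bandyopadhyay \cite{AB05}. Poissonization of increasing subsequence problems goes back to Hammersley \cite{Ham72}. Lemma~\ref{lem:mixture} reflects the classical link between Poisson sampling of a Brownian excursion and critical binary trees, see \cite[Chapter 7]{Pit06}. What we believe to be new is the comparison of two sample sizes in Proposition~\ref{prop:cauchy}, and the derivation of the scaling limit from it.

\paragraph{By-products.}
The proof bounds the fluctuations around the limit by the square root of the sample size, in an averaged $L^2$ sense (Remark~\ref{rem:rate}). It also gives the exact tail asymptotics \eqref{eq:tail}, which \cite[Theorem 7.1]{ABBDS25} states up to a slowly varying factor.

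\section{Proof strategy}

\subsection{Main results in terms of signed binary trees}

\paragraph{Notation for trees.}
A \textbf{signed tree} $\tr$ is a finite rooted plane binary tree with a sign $\oplus$ or $\ominus$ on each internal node. Its number of leaves is $|\tr|$. A set of leaves is \textbf{positive} if the last common ancestor of any two distinct elements has sign $\oplus$. Given non-negative weights $\mathbf w$ on the leaves, let $\LIS(\tr,\mathbf w)$ be the largest total weight of a positive set. When all weights equal $1$ we write $\LIS(\tr)$.

If $\tr$ is a single leaf, then $\LIS(\tr,\mathbf w)$ is its weight. Otherwise the root carries two subtrees $\tr',\tr''$, and
\begin{equation}\label{eq:rec}
\LIS(\tr,\mathbf w)=
\begin{cases}
\LIS(\tr',\mathbf w)+\LIS(\tr'',\mathbf w)&\text{if the root has sign }\oplus,\\
\max\big(\LIS(\tr',\mathbf w),\LIS(\tr'',\mathbf w)\big)&\text{if the root has sign }\ominus.
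\end{cases}
\end{equation}
In all our random trees the signs are independent given the shape, and each is $\oplus$ with probability $p$. We denote by $T_n$ the signed tree whose shape is uniform among those with $n$ leaves.

\paragraph{A common setting for the two models.}
Define a random graph $\mathcal G$ on $\{1,2,\dots\}$ as follows. For the permuton, join $i$ and $j$ when one of $Z_i,Z_j$ lies above and to the right of the other. For the cographon, let $\mathcal G$ be the union of the graphs $G_n$. In both cases $\mathcal G$ is exchangeable, that is, its law is invariant under permutations of the vertices. Let $\mathcal G_n$ be its restriction to $\{1,\dots,n\}$ and set
\[
X_n\coloneqq\LCL(\mathcal G_n),\qquad X_0\coloneqq0 .
\]
Thus $X_n$ equals $\LIS(\sigma_n)$ in the first model and $\LCL(G_n)$ in the second.

\begin{fact}[Law of a finite sample]\label{fact:tree}
Up to isomorphism, $\mathcal G_n$ has the law of the graph on the leaves of $T_n$ whose edges are the positive pairs. In particular, $X_n$ has the law of $\LIS(T_n)$.
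\end{fact}

For the permuton, this is immediate from the definition of $\bm\mu_p$ through its finite samples \cite[Definition 5.1]{BBFGMP20}; see \cite{Maa20} for the equivalent construction from a Brownian excursion. For the cographon, see \cite[Section 4]{BBFGMP22}.

\medskip

We prove the following three statements, for both models at once.

\begin{thm}[Almost sure convergence]\label{thm:conv}
There exist $\alpha\in(1/2,1]$ and a random variable $X\geq0$ with $0<\bbE[X^2]<\infty$ such that $n^{-\alpha}X_n\to X$ almost surely.
\end{thm}

\begin{thm}[Value of the exponent]\label{thm:exp}
The exponent $\alpha$ of Theorem~\ref{thm:conv} lies in $(1/2,1)$, and it is the only solution of \eqref{eq:alpha} in that interval.
\end{thm}

\begin{thm}[Properties of the limit]\label{thm:limit}
The limit $X$ of Theorem~\ref{thm:conv} is almost surely positive and has unbounded support. It is almost surely equal to a measurable function of $\bm\mu_p$ in the first model, and of $\bm W_p$ in the second.
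\end{thm}

Together they give Theorem~\ref{thm:perm} and the part of Theorem~\ref{thm:graph} on cliques, since by Fact~\ref{fact:tree} the law of $X$ is the same in the two models. The part on independent sets follows because $1-\bm W_p$ has the law of $\bm W_{1-p}$.

\subsection{The main idea: comparing two sample sizes}

Inside a large sample, a smaller sample is obtained by giving the leaves independent weights in $\{0,1\}$. Comparing two sample sizes therefore amounts to comparing two weightings of a single tree. Let $\Delta$ be the difference between the two weighted values of $\LIS$, and let $\Delta',\Delta''$ be the same differences in the two subtrees of the root. By \eqref{eq:rec},
\begin{equation}\label{eq:square}
\Delta^2\leq(\Delta')^2+(\Delta'')^2+2\Delta'\Delta''\,\one_{\{\text{the root has sign }\oplus\}}.
\end{equation}
Indeed, $\Delta=\Delta'+\Delta''$ at a $\oplus$ root, and $|\Delta|\leq\max(|\Delta'|,|\Delta''|)$ at a $\ominus$ root.

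We randomize the size of the tree so that the two subtrees are independent, and we normalize the weightings so that $\Delta$ is centered. The last term of \eqref{eq:square} then has mean zero. As a result, $\Delta^2$ is on average at most of the order of the number $n$ of leaves. An error of order $\sqrt n$ is negligible as soon as $X_n$ grows faster than $\sqrt n$, and a very weak form of this growth will be enough.

\medskip

Section~\ref{sec:prelim} sets up the randomization, and Section~\ref{sec:Q} proves the growth estimate. Theorems~\ref{thm:conv}, \ref{thm:exp} and~\ref{thm:limit} are then proved in Sections~\ref{sec:conv}, \ref{sec:exp} and~\ref{sec:limit}.

\section{Notation and preliminary results}\label{sec:prelim}

The parameter $p\in(0,1)$ is fixed. The letter $C$ denotes a finite constant that depends only on $p$ and may differ between occurrences.

\subsection{Poisson samples}

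Let $(N_t)_{t\geq0}$ be a Poisson process of rate one, independent of everything else, and let $Y_t\coloneqq X_{N_t}$. The process $Y$ is non-decreasing and $Y_t\leq N_t$. We use two infinite measures on $(0,\infty)$,
\[
\rho(\dd x)\coloneqq\frac{\dd x}{2\sqrt\pi\,x^{3/2}}\qquad\text{and}\qquad\nu(\dd x)\coloneqq e^{-x}\rho(\dd x).
\]
For a random function $F$ of $x\in(0,\infty)$, write
\[
\langle F\rangle\coloneqq\int\bbE[F(x)]\,\nu(\dd x)\qquad\text{and}\qquad\|F\|\coloneqq\langle F^2\rangle^{1/2},
\]
so that $\|\cdot\|$ is the norm of $L^2(\nu\otimes\bbP)$. The identity function satisfies $\langle x\rangle=\|x\|=1/2$. For $t>0$, set
\begin{equation}\label{eq:defs}
F_t(x)\coloneqq Y_{tx},\qquad a(t)\coloneqq\langle F_t\rangle,\qquad H_t\coloneqq\frac{F_t}{a(t)},\qquad b(t)\coloneqq\frac{a(t)}{\sqrt t}.
\end{equation}
Since $Y_{tx}\leq N_{tx}$, we have $\|F_t\|<\infty$ and $0<a(t)\leq t/2$. Since $F_t(x)\geq Y_t$ for $x\geq1$,
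\begin{equation}\label{eq:mono}
\bbE[Y_t]\leq Ca(t)\qquad\text{and}\qquad\bbE[Y_t^2]\leq C\|F_t\|^2\qquad\text{for all }t>0.
\end{equation}
Finally, a change of variables gives
\begin{equation}\label{eq:b}
b(t)=\int\bbE[Y_x]\,e^{-x/t}\rho(\dd x),
\end{equation}
so $b$ is increasing.

\subsection{The critical binary tree as a mixture of Poisson samples}

Let $T$ be the signed Bienaym\'e--Galton--Watson tree in which each vertex has $0$ or $2$ children with probability $1/2$ each. It is almost surely finite, and given $|T|=n$ it has the law of $T_n$. Binary trees are counted by the Catalan numbers, so for $n\geq1$ and $z\in(0,1)$,
\begin{equation}\label{eq:size}
\bbP(|T|=n)=\frac{2^{1-2n}}{n}\binom{2n-2}{n-1}=\frac{\Gamma(n-\frac12)}{2\sqrt\pi\,n!}
\qquad\text{and}\qquad
\bbE\big[z^{|T|}\big]=1-\sqrt{1-z}.
\end{equation}

\begin{lem}[Poisson mixtures]\label{lem:mixture}
Let $n\geq1$, $t>0$ and $z=t/(1+t)$. Then
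\[
\int\bbP(N_x=n)\,\rho(\dd x)=\bbP(|T|=n)
\qquad\text{and}\qquad
\int\bbP(N_{tx}=n)\,\nu(\dd x)=\sqrt{1+t}\;z^n\,\bbP(|T|=n).
\]
\end{lem}

\begin{proof}
Use \eqref{eq:size} and $\int_0^\infty x^{n-3/2}e^{-\lambda x}\,\dd x=\Gamma(n-\frac12)\lambda^{1/2-n}$, with $\lambda=1$ and with $\lambda=1+t$.
\end{proof}

For real $y\geq0$, let $Q(y)\coloneqq\bbP(\LIS(T)>y)$. The function $Q$ is non-increasing and equals $1$ on $[0,1)$. It never vanishes, because $p>0$. Fact~\ref{fact:tree} and the first identity of Lemma~\ref{lem:mixture} give
\begin{equation}\label{eq:Qmix}
Q(y)=\int\bbP(Y_x>y)\,\rho(\dd x)\qquad\text{and}\qquad\bbE[\LIS(T)]=\int\bbE[Y_x]\,\rho(\dd x).
\end{equation}

\section{An integral equation for the tail function \texorpdfstring{$Q$}{Q}}\label{sec:Q}

Here is the first of our two computations at the root of $T$.

\begin{lem}[Integral equation for $Q$]\label{lem:equation}
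The function $Q$ is square integrable, and for all $y\geq1$,
\begin{equation}\label{eq:Q}
p\int_0^yQ(u)Q(y-u)\,\dd u=(1-p)\int_y^\infty Q(u)^2\,\dd u .
\end{equation}
\end{lem}

\begin{proof}
Let $f(v)=\min(v,y)$. For $v,v'\geq0$, inclusion--exclusion for two subintervals of $[0,y]$ gives
\begin{align*}
f(v+v')&=f(v)+f(v')-\int_0^y\one_{\{v>u,\ v'>y-u\}}\,\dd u,\\
f(\max(v,v'))&=f(v)+f(v')-\int_0^y\one_{\{v>u,\ v'>u\}}\,\dd u .
\end{align*}
With probability $1/2$ the tree $T$ is a leaf, and then $f(\LIS(T))=1$. Otherwise its root carries two independent copies of $T$. By \eqref{eq:rec}, the finite number $m=\bbE[f(\LIS(T))]$ therefore satisfies
\[
m=\frac12+\frac p2\Big(2m-\int_0^yQ(u)Q(y-u)\,\dd u\Big)+\frac{1-p}2\Big(2m-\int_0^yQ(u)^2\,\dd u\Big).
\]
The terms in $m$ cancel, which leaves
\begin{equation}\label{eq:Qone}
p\int_0^yQ(u)Q(y-u)\,\dd u+(1-p)\int_0^yQ(u)^2\,\dd u=1 .
\end{equation}
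In particular $\int_0^\infty Q^2<\infty$. By symmetry and the Cauchy--Schwarz inequality, the first integral in \eqref{eq:Qone} is at most $2(\int_0^\infty Q^2)^{1/2}(\int_{y/2}^\infty Q^2)^{1/2}$, which tends to $0$ as $y\to\infty$. Hence $(1-p)\int_0^\infty Q^2=1$. Substituting this for the right-hand side of \eqref{eq:Qone} proves \eqref{eq:Q}.
\end{proof}

If $X_n$ were of order $\sqrt n$, then $Q(y)$ would be of order $1/y$. The next lemma excludes this, and it is the only a priori lower bound that we need.

\begin{lem}[A weak lower bound on $Q$]\label{lem:heavy}
We have $\sup_{y\geq1}yQ(y)=\infty$. In particular, $\bbE[\LIS(T)]=\infty$.
\end{lem}

\begin{proof}
Let $M(y)\coloneqq\sup_{v\geq y}vQ(v)$, which is positive, and suppose that $M(1)<\infty$. For $v\geq y\geq1$, the monotonicity of $Q$ and \eqref{eq:Q} give
\[
p\,Q(v)\int_0^yQ(u)\,\dd u\leq p\int_0^vQ(u)Q(v-u)\,\dd u\leq\int_v^\infty Q(u)^2\,\dd u\leq\frac{M(y)^2}{v}.
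\]
Multiply by $v$, take the supremum over $v\geq y$ and divide by $M(y)$. We obtain
\begin{equation}\label{eq:M}
p\leq p\int_0^yQ(u)\,\dd u\leq M(y)\leq M(1)\qquad\text{for all }y\geq1.
\end{equation}
Thus $\LIS(T)$ is integrable. But then $vQ(v)\leq\bbE[\LIS(T)\one_{\{\LIS(T)>v\}}]\to0$ as $v\to\infty$, so $M(y)\to0$. This contradicts \eqref{eq:M}. The second claim follows from the first by Markov's inequality.
\end{proof}

\section{Almost sure convergence via an \texorpdfstring{$L^2$}{L2} comparison}\label{sec:conv}

Theorem~\ref{thm:conv} will follow from the next estimate on the functions $H_t$ defined in \eqref{eq:defs}.

\begin{prop}[Comparison of two sample sizes]\label{prop:cauchy}
For all $0<s\leq t$, we have $\|H_s-H_t\|\leq1/b(s)$.
\end{prop}

\subsection{The comparison estimate}

We begin with the second computation at the root of $T$.

\begin{lem}[Comparison of two weightings]\label{lem:key}
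Let $(w,w')$ be a pair of bounded non-negative random variables. Given $T$, attach independent copies of this pair to the leaves. Call $\mathbf w,\mathbf w'$ the two resulting weightings, and let $\Delta=\LIS(T,\mathbf w)-\LIS(T,\mathbf w')$. Then for all $z\in(0,1)$,
\[
\sqrt{1-z}\;\bbE\big[z^{|T|}\Delta^2\big]\leq\frac z2\,\bbE\big[(w-w')^2\big]+p\,\bbE\big[z^{|T|}\Delta\big]^2 .
\]
\end{lem}

\begin{proof}
All the expectations are finite, since $|\Delta|/|T|$ is bounded. With probability $1/2$ the tree is a leaf. Otherwise the root carries two independent copies of the weighted tree, independent of its sign, and their sizes add up to $|T|$. In that case we multiply \eqref{eq:square} by $z^{|T|}$. Taking expectations gives
\[
\bbE\big[z^{|T|}\Delta^2\big]\leq\frac z2\,\bbE\big[(w-w')^2\big]
+\frac12\Big(2\,\bbE\big[z^{|T|}\big]\,\bbE\big[z^{|T|}\Delta^2\big]+2p\,\bbE\big[z^{|T|}\Delta\big]^2\Big).
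\]
It remains to use $1-\bbE[z^{|T|}]=\sqrt{1-z}$ from \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cauchy}]
Let $\xi$ be a Bernoulli variable of parameter $s/t$. We apply Lemma~\ref{lem:key} with
\[
z=\frac t{1+t},\qquad w=\frac{\xi}{a(s)},\qquad w'=\frac1{a(t)}.
\]
Fix $x>0$ and condition on $N_{tx}=n\geq1$. Then $N_{sx}$ is binomial with parameters $(n,s/t)$ and is independent of $\mathcal G$. By exchangeability, the law of $(Y_{sx},Y_{tx})$ does not change if we replace $\{1,\dots,N_{sx}\}$ by a set containing each vertex of $\mathcal G_n$ independently with probability $s/t$. By Fact~\ref{fact:tree}, the conditional law of $H_s(x)-H_t(x)$ is therefore the law of $\Delta$ given $|T|=n$. When $N_{tx}=0$ the difference vanishes. Summing over $n$ with the second identity of Lemma~\ref{lem:mixture}, we find
\[
\big\langle(H_s-H_t)^j\big\rangle=\sqrt{1+t}\;\bbE\big[z^{|T|}\Delta^j\big]\qquad\text{for }j=1,2.
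\]
Since $\langle H_s\rangle=\langle H_t\rangle=1$, the case $j=1$ shows that $\bbE[z^{|T|}\Delta]=0$. Since $1-z=1/(1+t)$, the case $j=2$ and Lemma~\ref{lem:key} then give
\[
\|H_s-H_t\|^2\leq\frac t2\,\bbE\big[(w-w')^2\big]\leq\frac t2\,\bbE\big[w^2+(w')^2\big]
=\frac12\Big(\frac1{b(s)^2}+\frac1{b(t)^2}\Big)\leq\frac1{b(s)^2}.\qedhere
\]
\end{proof}

\subsection{From the comparison estimate to the scaling limit}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
There are three steps.

\step{1}{The functions $H_t$ converge to a non-zero limit}
By \eqref{eq:b}, \eqref{eq:Qmix} and Lemma~\ref{lem:heavy}, $b(t)$ increases to $\bbE[\LIS(T)]=\infty$ as $t\to\infty$. So Proposition~\ref{prop:cauchy} shows that $(H_t)$ is Cauchy in $L^2(\nu\otimes\bbP)$. Its limit $H$ is non-negative and satisfies
\begin{equation}\label{eq:rate}
\|H_t-H\|\leq\frac1{b(t)}\qquad\text{for all }t>0.
\end{equation}
Suppose that $H=0$. Then \eqref{eq:rate} reads $\|F_t\|\leq\sqrt t$, so $\bbE[Y_t^2]\leq Ct$ for all $t>0$ by \eqref{eq:mono}. Now \eqref{eq:Qmix} and Markov's inequality yield
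\[
Q(y)\leq\int\min\Big(1,\frac{Cx}{y^2}\Big)\rho(\dd x)\leq\frac Cy,
\]
which contradicts Lemma~\ref{lem:heavy}. Hence $H\neq0$, and we may define
\[
\kappa\coloneqq\langle xH\rangle\in(0,\infty)\qquad\text{and}\qquad\alpha\coloneqq\tfrac12+\kappa .
\]

\step{2}{The normalization is asymptotically a pure power}
As $\bbE[Y_x]\leq x$, we may differentiate \eqref{eq:b} under the integral sign:
\[
t\,b'(t)=\int\frac xt\,\bbE[Y_x]\,e^{-x/t}\rho(\dd x)=\frac{\langle xF_t\rangle}{\sqrt t}=b(t)\,\langle xH_t\rangle .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:rate},
\[
|t\,b'(t)-\kappa\,b(t)|\leq b(t)\,\|x\|\,\|H_t-H\|\leq\tfrac12 .
\]
Equivalently, the derivative of $t^{-\kappa}b(t)$ is at most $\frac12t^{-\kappa-1}$ in absolute value. Therefore $t^{-\kappa}b(t)$ has a finite limit $c$ as $t\to\infty$, and $|b(t)-ct^\kappa|\leq1/(2\kappa)$. We have $c>0$ because $b$ is unbounded. Multiplying by $\sqrt t$,
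\begin{equation}\label{eq:a}
|a(t)-ct^\alpha|\leq C\sqrt t\qquad\text{for all }t>0.
\end{equation}
The bound $a(t)\leq t/2$ now forces $\alpha\leq1$. Using this bound for $t\leq1$ and \eqref{eq:a} for $t\geq1$, we also record from \eqref{eq:mono} that
\begin{equation}\label{eq:mean}
\bbE[Y_t]\leq Ct^\alpha\qquad\text{for all }t>0.
\end{equation}

\step{3}{Almost sure convergence}
By \eqref{eq:rate} and \eqref{eq:a},
\begin{equation}\label{eq:F}
\|F_t-ct^\alpha H\|\leq a(t)\|H_t-H\|+|a(t)-ct^\alpha|\,\|H\|\leq C\sqrt t .
\end{equation}
Along $t_j\coloneqq j^{1/\kappa}$, this gives $\|t_j^{-\alpha}F_{t_j}-cH\|^2\leq Cj^{-2}$, which is summable. By Tonelli's theorem, for $\nu$-almost every $x$,
\begin{equation}\label{eq:subseq}
t_j^{-\alpha}\,Y_{t_jx}\xrightarrow[j\to\infty]{\mathrm{a.s.}}cH(x).
\end{equation}
Since $0<\|H\|<\infty$, we can fix such an $x$ with $0<\bbE[H(x)^2]<\infty$. Set $X\coloneqq cx^{-\alpha}H(x)$. Because $Y$ is non-decreasing and $t_{j+1}/t_j\to1$, it follows from \eqref{eq:subseq} that
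\begin{equation}\label{eq:Y}
t^{-\alpha}\,Y_t\xrightarrow[t\to\infty]{\mathrm{a.s.}}X .
\end{equation}
Finally, $X_n=Y_{\tau_n}$, where $\tau_n$ is the $n$-th jump time of the Poisson process, and $\tau_n/n\to1$ almost surely. Hence $n^{-\alpha}X_n\to X$ almost surely.
\end{proof}

\begin{remark}\label{rem:rate}
Comparing \eqref{eq:subseq} with \eqref{eq:Y} shows that $cH(x)=x^\alpha X$ almost everywhere. So \eqref{eq:F} is the error bound $\int\bbE\big[(Y_{tx}-(tx)^\alpha X)^2\big]\,\nu(\dd x)\leq Ct$.
\end{remark}

\section{The value of the exponent \texorpdfstring{$\alpha$}{alpha} from the integral equation}\label{sec:exp}

The scaling limit gives the exact asymptotics of $Q$, which we can then insert into \eqref{eq:Q}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\beta\coloneqq\frac1{2\alpha}\in[1/2,1)$.

\step{1}{Asymptotics of $Q$}
A change of variables in \eqref{eq:Qmix} gives, for all $y>0$,
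\[
y^\beta Q(y)=\int\bbP\big(Y_{y^{1/\alpha}x}>y\big)\,\rho(\dd x).
\]
By \eqref{eq:mean} and Markov's inequality, the integrand is at most $\min(1,Cx^\alpha)$. This function is $\rho$-integrable because $\alpha>1/2$. By \eqref{eq:Y}, the integrand tends to $\bbP(x^\alpha X>1)$ as $y\to\infty$, for all but countably many $x$. Hence $Q(y)\leq Cy^{-\beta}$ for all $y>0$, and by dominated convergence
\begin{equation}\label{eq:tail}
y^\beta Q(y)\xrightarrow[y\to\infty]{}\int\bbP(x^\alpha X>1)\,\rho(\dd x)=\frac{\bbE[X^\beta]}{\sqrt\pi}\in(0,\infty).
\end{equation}
As $Q$ is square integrable, we must have $\beta>1/2$, that is, $\alpha<1$.

\step{2}{Passing to the limit in the equation}
After rescaling, \eqref{eq:Q} reads
\[
p\int_0^1y^{2\beta}Q(yu)\,Q(y(1-u))\,\dd u=(1-p)\int_1^\infty y^{2\beta}Q(yu)^2\,\dd u .
\]
The two integrands are bounded by $C(u(1-u))^{-\beta}$ and $Cu^{-2\beta}$, which are integrable since $1/2<\beta<1$. Let $y\to\infty$ and divide by the square of the limit in \eqref{eq:tail}. We obtain
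\begin{equation}\label{eq:beta}
g(\beta)=\frac{1-p}p,\qquad\text{where}\qquad g(\beta)\coloneqq(2\beta-1)\int_0^1\big(u(1-u)\big)^{-\beta}\,\dd u .
\end{equation}
On $(1/2,1)$, both factors of $g$ are positive and increasing, so \eqref{eq:beta} has no other solution there. By Euler's beta integral and the duplication formula, on this interval
\[
g(\beta)=(2\beta-1)\frac{\Gamma(1-\beta)^2}{\Gamma(2-2\beta)}
=-\frac{\Gamma(1-\beta)^2}{\Gamma(1-2\beta)}
=-4^\beta\sqrt\pi\,\frac{\Gamma(1-\beta)}{\Gamma(\frac12-\beta)}.
\]
Thus \eqref{eq:beta} is equivalent to \eqref{eq:alpha}.
\end{proof}

\begin{remark}
The function $g$ is an increasing homeomorphism from $(1/2,1)$ onto $(0,\infty)$. Hence $\alpha(p)$ is continuous and increasing in $p$, with limits $1/2$ at $0$ and $1$ at $1$.
\end{remark}

\section{Properties of the limiting random variable}\label{sec:limit}

We use two classical results. In the first, trees are planted: there is an extra edge below the root.
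\begin{itemize}
\item \textbf{R\'emy's algorithm} \cite{Rem85}. Subdivide a uniform edge of $T_n$, give the new node an independent sign, and attach a new leaf to it on a uniformly chosen side. The resulting tree has the law of $T_{n+1}$.
\item \textbf{P\'olya's urn}, see \cite[Section 2.2]{Pit06}. Start with one ball of each of three colors. At each step, pick a uniform ball and add two more of its color. The proportions of the colors converge almost surely to a vector $(D_1,D_2,D_3)$ with law $\mathrm{Dirichlet}(\frac12,\frac12,\frac12)$. This law has a positive density on the open simplex.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We first derive an inequality in law, which gives the first two claims.

\step{1}{A stochastic lower bound}
Run R\'emy's algorithm from $T_2$ until there are $n$ leaves. Let $S$ be the sign of the internal node of $T_2$, and let $T'_n,T''_n$ be the two planted subtrees above that node in the final tree. The numbers of edges in $T_n'$, in $T_n''$ and in the rest of the tree evolve as the urn above, independently of $S$. So $(|T'_n|,|T''_n|)/n\to(D_1,D_2)$ almost surely.

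Given $S$ and the history of the urn, $T'_n$ and $T''_n$ are produced by two independent runs of the algorithm. They are therefore independent uniform signed trees of their respective sizes. We now apply \eqref{eq:rec} at the node of $T_2$, divide by $n^\alpha$, and pass to the limit in law using Fact~\ref{fact:tree} and Theorem~\ref{thm:conv}. This shows that $X$ stochastically dominates
\[
R\coloneqq
\begin{cases}
D_1^\alpha X'+D_2^\alpha X''&\text{if }S=\oplus,\\
\max(D_1^\alpha X',D_2^\alpha X'')&\text{if }S=\ominus,
\end{cases}
\]
where $X',X''$ are copies of $X$, and $X'$, $X''$, $S$ and $(D_1,D_2)$ are independent.

\step{2}{Positivity and unbounded support}
We have $\bbP(X=0)\leq\bbP(R=0)=\bbP(X=0)^2$. Since $\bbP(X=0)<1$ by Theorem~\ref{thm:conv}, this probability is $0$.

Suppose now that $X$ has a finite essential supremum $m>0$. With positive probability, $S=\oplus$, both $D_1,D_2$ are close to $1/2$, and both $X',X''$ are close to $m$. On this event $R$ is close to $2^{1-\alpha}m$, which exceeds $m$ because $\alpha<1$. This contradicts Step~1.

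\step{3}{Measurability}
Sample the points $Z_i$ from a deterministic permuton $\mu$, and let $\Psi(\mu)\in[0,\infty]$ be the expectation of $\limsup_n n^{-\alpha}\LIS(\sigma_n)$. The map $\Psi$ is measurable, since $\mu\mapsto\mu^{\otimes\mathbb N}$ is a probability kernel. Deleting $Z_1,\dots,Z_k$ changes $\LIS(\sigma_n)$ by at most $k$, so the limsup is a tail variable of the i.i.d.\ sequence $(Z_i)$. By Kolmogorov's zero--one law, it equals $\Psi(\mu)$ almost surely. Conditioning on $\bm\mu_p$ gives $X=\Psi(\bm\mu_p)$ almost surely.

For the cographon we argue in the same way with $(U_i)$ in place of $(Z_i)$. The law of the sequence of graphs sampled from a deterministic graphon $W$ is determined by the subgraph densities of $W$. It therefore depends measurably on $W$, and not on the choice of a representative.
\end{proof}

\section*{Index of notation}
\addcontentsline{toc}{section}{Index of notation}

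\begin{center}
\begin{tabular}{cl}
$\mathcal G$, $X_n$ & Sampled infinite graph; clique number of its first $n$ vertices\\
$T_n$, $T$ & Uniform signed tree with $n$ leaves; critical binary signed tree\\
$\LIS(\tr,\mathbf w)$ & Largest weight of a positive set of leaves, see \eqref{eq:rec}\\
$N_t$, $Y_t$ & Poisson process of rate one; $Y_t=X_{N_t}$\\
$\rho$, $\nu$ & The measures $\dd x/(2\sqrt\pi x^{3/2})$ and $e^{-x}\rho(\dd x)$\\
$\langle\cdot\rangle$, $\|\cdot\|$ & Integral and $L^2$ norm with respect to $\nu\otimes\bbP$\\
$F_t$, $H_t$, $a$, $b$ & Rescaled processes and their normalizations, see \eqref{eq:defs}\\
$Q$, $\beta$ & $Q(y)=\bbP(\LIS(T)>y)$; its decay exponent $\beta=1/(2\alpha)$
\end{tabular}
\end{center}

\end{document}
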